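\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fib}{Fib}

\begin{document}

\title{Essential manifolds and higher enlargeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much enlargeability is forced by essentialness. In each dimension
$n\geq 4$ we construct an essential manifold which is not $k$-enlargeable for any
$k\leq n-2$. This extends a theorem of Brunnbauer and Hanke from $k=1$ to the largest
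possible range, because we also show that every essential $n$-manifold is
$(n-1)$-enlargeable. It follows that homological invariance of $k$-enlargeability
fails for $3\leq k\leq n-2$ and holds for $k=n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Enlargeability, a notion due to Gromov and Lawson \cite{GL}, asks that the covers of a
manifold map to the sphere in a way that shrinks lengths. Shrinking $k$-dimensional
volumes instead leads to a scale of conditions which become weaker as $k$ grows. In
this paper we will locate essentialness on this scale.

Manifolds are smooth, connected and oriented. The \emph{$k$-dilation} of a smooth map
$f$ of Riemannian manifolds is $\dil_k(f)=\sup\|\Lambda^kDf\|$. It satisfies
$\dil_l(f)^{1/l}\leq\dil_k(f)^{1/k}$ for $l\geq k$. A map is \emph{almost proper} if it
is constant outside a compact set.

\begin{defn}
A closed Riemannian $n$-manifold $M$ is \emph{$k$-enlargeable} if there are almost
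proper maps of nonzero degree and arbitrarily small $k$-dilation from covers of $M$ to
the unit sphere $S^n$. If the universal cover $\widetilde M$ can always be used, then
$\widetilde M$ is \emph{$k$-hyperspherical}. We say that $M$ is \emph{essential} if
$[M]$ has nonzero image in $H_n(\pi_1(M);\Q)$.
\end{defn}

The cases $k=1$ and $k=2$ are enlargeability and area-enlargeability. Both imply
essentialness \cite{HS}. Brunnbauer and Hanke proved that enlargeability depends only on
the image of $[M]$ in $H_n(\pi_1(M);\Q)$, and used this homological invariance to
construct essential manifolds which are not enlargeable in all dimensions $n\geq4$
\cite[Theorems 1.3 and 1.5]{BH}. Hanke \cite[Section 5]{Ha} raised the corresponding
existence problem for $k=2$. Our main result covers all $k$ up to $n-2$.

\begin{thm}\label{main}
For every $n\geq4$ there is a closed essential $n$-manifold which is not
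$k$-enlargeable for any $k\leq n-2$.
\end{thm}

The range of $k$ cannot be extended. Here finite groups count as virtually free.

\begin{thm}\label{sharp}
For a closed manifold $M$ of dimension $n\geq4$ the following are equivalent.
\begin{itemize}
\item[(i)] $\pi_1(M)$ is not virtually free.
\item[(ii)] $\widetilde M$ is $(n-1)$-hyperspherical.
\item[(iii)] $M$ is $(n-1)$-enlargeable.
\end{itemize}
In particular, every essential $n$-manifold is $(n-1)$-enlargeable.
\end{thm}

The last assertion holds because virtually free groups have no rational homology above
degree one. Theorem \ref{sharp} shows that $(n-1)$-enlargeability is homologically
invariant. For smaller $k$ the situation is different, even among essential manifolds.

\begin{cor}\label{noninv}
For every $n\geq5$ there are closed $n$-manifolds $M$ and $M'$ with the same fundamental
group $\Gamma$, representing the same nonzero class in $H_n(\Gamma;\Q)$, such that $M'$
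is $3$-enlargeable and $M$ is not $(n-2)$-enlargeable.
\end{cor}

Thus Theorem \ref{main} cannot be proved by exhibiting a small homology class alone. The
representing manifold has to be chosen as well. Ours has the property that, in a
homological sense, all of its covers are swept out by $(n-2)$-cycles of uniformly
bounded volume. Section \ref{thin} turns this into an obstruction, and Section
\ref{homology} gives a criterion for a class to have such a representative.

The main difficulty is to treat all subgroups of the fundamental group at once. In
Section \ref{group} we find a finitely presented group $K$ with a class of degree two
whose transfer to every nontrivial connected cover vanishes. In Section \ref{examples}
we verify the criterion for powers of this class. Theorem \ref{sharp} is proved in
Section \ref{positive}.

Several ideas come from earlier work. Pushing a homology class to infinity along a
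commuting subgroup is the mechanism of \cite[Section 4]{BH}. Obstruction theory for
compressing the universal cover of an essential manifold was developed by Dranishnikov
\cite{Dr1}; see \cite{Dr2} for a recent survey of largeness properties. The use of
opposite unipotent radicals in Section \ref{group} is familiar from vanishing theorems
for linear groups, cf.\ \cite{BS}. The filling argument in Section \ref{thin} is a
chain-level relative of \cite[Section 5]{BH}. The maps in Section \ref{positive} are
modelled on Guth's $h$-principle for $k$-dilation \cite{Gu}.

\section{Thin manifolds}\label{thin}

In this section $M$ is a closed Riemannian $n$-manifold with a smooth triangulation and
fundamental group $\Gamma$. Let $\F$ be a set of subgroups of $\Gamma$, and let
$1\leq d<n$.

\begin{defn}
We call $M$ \emph{$d$-thin along $\F$} if there are a normal subgroup
$\Gamma_0\subset\Gamma$ contained in all members of $\F$, a complex $D$ of free
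$\Q[\Gamma/\Gamma_0]$-modules in degrees $0,\dots,d$, and an equivariant chain map
\[
 \phi:C_*(\widetilde M;\Q)\to D
\]
with the following property. For each $H\in\F$ there is an $H$-invariant linear form
$\lambda:D_0\to\Q$ which vanishes on $\partial D_1$ and satisfies $\lambda\phi(x)=1$ for
all vertices $x$.
\end{defn}

\begin{prop}\label{obstruction}
Let $M$ be $d$-thin along $\F$. Then there is an $\varepsilon>0$ such that for all
$H\in\F$, every almost proper map $f:H\backslash\widetilde M\to S^n$ with
$\dil_{n-d}(f)\leq\varepsilon$ has degree zero.
\end{prop}

\begin{proof}
The image of $\phi$ lies in a subcomplex spanned by finitely many basis elements, so we
may assume that $D$ is finitely generated. After rescaling the bases, $\phi$ and the
differential of $D$ have matrices over $\Z[\Gamma/\Gamma_0]$. Below, $C$ denotes
constants independent of $H$, $f$ and $\varepsilon\leq1$.

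Put $\overline M=H\backslash\widetilde M$. An element of $\Hom_H(D_p,\Q)$ is a possibly
infinite combination of \emph{elementary cochains} $a$, one for each basis element of
$D_p$ and each coset in $H\backslash\Gamma$. Lift an ordering of the vertices of $M$ and
use the cap product to define
\[
 \psi(a)=\pm[\overline M]\cap\phi^*a\in C_{n-p}(\overline M;\Z),
\]
with signs chosen so that $\partial\psi=\psi\delta$. For elementary $a$, both $\psi(a)$
and $\delta a$ are finite integral combinations of $\ell^1$-norm at most $C$. Conversely,
a given simplex or elementary cochain occurs in them for only finitely many $a$. The
form $\lambda=\sum\lambda_aa$ is a $0$-cocycle, and $\psi(\lambda)=\pm[\overline M]$.

For elementary $a$ of degree $p=d,d-1,\dots,1$ we construct integral currents $h(a)$ in
$S^n$, of dimension $n-p+1$ and mass at most $C\varepsilon$, with
\[
 \partial h(a)=z(a):=f_\#\psi(a)-h(\delta a).
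\]
Here $h$ is extended linearly and vanishes in degree $d+1$. By induction $z(a)$ is a
cycle. Its mass is at most $C\varepsilon$, because $\dil_{n-p}(f)\leq\varepsilon$ for
$p\leq d$. As $0<n-p<n$, the isoperimetric inequality of Federer and Fleming \cite{FF}
provides a filling of mass at most $C\varepsilon$. We take $h(a)=0$ whenever $z(a)=0$.
Since $f$ is almost proper, only finitely many $f_\#\psi(a)$, and hence only finitely
many $h(a)$, are nonzero.

For $p=0$ the same formula defines an integral $n$-cycle $z(a)$ of mass at most
$C\varepsilon$. If $C\varepsilon<\operatorname{vol}(S^n)$, it is zero. Hence
\[
 0=\sum\lambda_az(a)=f_\#\psi(\lambda)-h(\delta\lambda)=\pm\deg(f)\,[S^n].\qedhere
\]
\end{proof}

\section{Thinness in homology}\label{homology}

We now give a criterion for a rational homology class to be represented by a $2$-thin
manifold. All modules are over rational group rings. Tensor products are taken over
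$\Q$, with diagonal action.

A \emph{pointed complex} is a chain complex $N$ of modules with a chain map
$\iota:\Q\to N$, where $\Q$ sits in degree $0$. Its mapping fibre $\Fib(N)$ has
$\Q\oplus N_1$ in degree $0$ and $N_{p+1}$ in degree $p\neq0$. It projects to $\Q$, and
so does any tensor product of mapping fibres. A class $c\in H_n(\Gamma;\Q)$ \emph{lifts}
to a complex $P$ with a map to $\Q$ if it lies in the image of $H_n(\Gamma;P)$.

Let $\Gamma_0\subset\Gamma$ be normal, and let $L$ be a $\Gamma/\Gamma_0$-module with an
invariant vector $v$. Choose the beginning of a free $\Q[\Gamma/\Gamma_0]$-resolution,
\[
 C(L)=\bigl(D_2\to D_1\to D_0\xrightarrow{\ \pi\ }L\bigr).
\]
We regard it as a complex with $L$ in degree $0$, pointed by $v$. Its homology is a
module $\Omega$ in degree $3$. Let $\F(L)$ be the set of subgroups $H\supset\Gamma_0$ for
which some $H$-invariant linear form on $L$ takes the value $1$ on $v$.

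\begin{prop}\label{realize}
Let $\Gamma$ be finitely presented, let $n\geq4$, and let finitely many such modules
$L_\alpha$ be given, each with its own normal subgroup. Suppose that
$c\in H_n(\Gamma;\Q)$ lifts to $\bigotimes_\alpha\Fib(C(L_\alpha))^{\otimes n}$. Then a
positive integer multiple of $c$ is represented by a closed manifold with fundamental
group $\Gamma$ which is $2$-thin along each $\F(L_\alpha)$.
\end{prop}

\begin{proof}
Fix $\alpha$ and omit it from the notation. The complex $\Fib(C(L))$ is quasi-isomorphic
to its subcomplex
\[
 P=\bigl(D_2\to D_1\to\{(a,x)\in\Q\oplus D_0\mid\pi(x)=av\}\bigr),
\]
which is augmented by $(a,x)\mapsto a$. We have $H_0(P)=\Q$, $H_1(P)=0$ and
$H_2(P)=\Omega$.

Let $\mathcal A$ be the simplicial $\Gamma$-set whose $p$-simplices are the augmentation
preserving chain maps from the normalized chains of $\Delta^p$ to $P$. By the Dold--Kan
correspondence it is a $K(\Omega,2)$. Evaluation is an equivariant chain map
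$C_*(\mathcal A;\Q)\to P$ inducing isomorphisms on $H_0$ and $H_2$. Together with the
iterated diagonal it gives
\[
 C_*(\mathcal A;\Q)\to P^{\otimes n}\to\Sym^nP .
\]
The homology of the source is the symmetric algebra on $\Omega$, with primitive
generators in degree $2$. The homology of the target is
$\bigoplus_{m\leq n}\Sym^m\Omega$. On $\Sym^m\Omega$, $m\leq n$, the map is
multiplication by $n!/(n-m)!$. Hence it is a homology isomorphism in degrees at most
$2n$.

By the K\"unneth theorem the same holds for the augmented map
$C_*(\prod_\alpha\mathcal A_\alpha;\Q)\to\bigotimes_\alpha\Sym^nP_\alpha$. As $c$ lifts
to the target, it comes from the rational homology of
\[
 X=E\Gamma\times_\Gamma\Bigl|\prod_\alpha\mathcal A_\alpha\Bigr| .
\]
The fibre of $X\to B\Gamma$ is simply connected, so $\pi_1(X)=\Gamma$. By Thom's theorem
a positive multiple of the lifted class is represented by a map $M\to X$ from a closed
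manifold. Since $\Gamma$ is finitely presented and $n\geq4$, surgeries on points and
circles make this map an isomorphism on $\pi_1$.

We obtain equivariant maps $\widetilde M\to|\mathcal A_\alpha|$, which we may take to be
cellular. The resulting chain maps $\phi:C_*(\widetilde M;\Q)\to P_\alpha\to D_\alpha$
satisfy $\pi\phi(x)=v$ for all vertices $x$. For $H\in\F(L_\alpha)$ we let $\lambda$ be
the composition of $\pi$ with the given invariant form.
\end{proof}

\section{A group with vanishing transfers}\label{group}

For a set $S$ we write $\Q^S$ for the ring of all functions $S\to\Q$, pointed by the
constant function $1$. The aim of this section is the following result.

\begin{prop}\label{K}
There are a finitely presented perfect group $K$ and subgroups $A\cong\Z^2$ and
$\Lambda_1,\Lambda_2,\dots$ with the following properties.
\begin{itemize}
\item[(a)] The image $c\in H_2(K;\Q)$ of the fundamental class of $A$ is nonzero.
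\item[(b)] If $S$ is a $K$-set without fixed points, then $c$ maps to zero in
$H_2(K;\Q^S)$.
\item[(c)] Each $\Lambda_l$ is the fundamental group of a closed aspherical $4$-manifold,
and $A$ and $\Lambda_l$ generate a direct product. Every element of
$(A\times\Lambda_l)\setminus A$ normally generates $K$.
\item[(d)] For $i\neq l$, every homomorphism from a subgroup of $A\times\Lambda_i$ to
$\Lambda_l$ has image of infinite index.
\end{itemize}
\end{prop}

We start with a suitable ring.

\begin{lem}\label{ring}
There is a finitely presented ring $R$ containing $\Q$, with central units $y_1,y_2$
whose symbol $\{y_1,y_2\}\in K_2(R)$ has infinite order.
\end{lem}

\begin{proof}
Let $R_0$ be the ring with generators $v,w,a,p,q$ and relations
\[
 wv=1,\qquad ae=e,\qquad av(1+a)=va,\qquad peq=1,\qquad\text{where }e=1-vw .
\]
We claim that $(m+1)av^me=v^me$ for $m\geq0$. For $m=0$ this is the second relation. The
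inductive step is the third relation multiplied by $(m+1)v^me$ from the right. Hence
$(m+1)\,pw^mav^meq=1$, and all positive integers are invertible in $R_0$.

Let $S_1,S_2,\dots$ be the generating isometries of the Cuntz algebra $\mathcal O_\infty$.
The relations are satisfied by
\[
 v=S_1,\quad w=S_1^*,\quad q=S_2,\quad p=S_2^*,\quad
 a=\sum_{m\geq0}\frac{v^mew^m}{m+1}.
\]
The series converges in norm because the $v^mew^m$ are orthogonal projections. The class
$[1]$ generates $K_0(\mathcal O_\infty)\cong\Z$ \cite{Cu}, so it has infinite order in
$K_0(R_0)$.

Put $R=R_0[y_1^{\pm1},y_2^{\pm1}]$. By the fundamental theorem of algebraic $K$-theory
\cite[V.8]{We}, applied twice, multiplication by $\{y_1,y_2\}$ is a split injection
$K_0(R_0)\to K_2(R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{K}]
The Steinberg group $\St_N(R)$, with generators $x_{ij}(r)$, is perfect for $N\geq3$. It
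is finitely presented for $N\geq4$ because $R$ is \cite{KM}. The standard elements
$h_{ij}(u)$ conjugate the generators in the same way as the corresponding diagonal
matrices \cite[\S9]{Mi}. In particular the symbol $[h_{12}(y_1),h_{13}(y_2)]$ is
central. We set
\[
 K=\St_8(R)/\langle[h_{12}(y_1),h_{13}(y_2)]\rangle,\qquad
 A=\langle h_{12}(y_1),h_{13}(y_2)\rangle\subset K .
\]
The homomorphism $K\to GL_8(R)$ shows that $A\cong\Z^2$. By Lemma \ref{ring}, $\St_8(R)$
is a central extension of $K$ by $\Z$. Its class takes the value $\pm1$ on $c$, which
proves (a).

For (b), let $B$ be generated by the $x_{ij}(r)$ with $i,j\geq4$. This group commutes
with $A$ and is finitely generated and perfect. It has no nontrivial finite quotient,
being generated by $\Q$-vector spaces. Let $U$ and $U^-$ be the abelian groups generated
by the $x_{ij}(r)$ with $i\leq3<j$ and with $j\leq3<i$, respectively. They are normalized
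by $A$ and $B$, and together they generate $K$.

We split $S$ into three $A$-invariant sets. The set $S_0$ consists of the points not
fixed by $B$, the set $S_1$ of those fixed by $B$ but not by $U$, and $S_2$ is the rest.
Then the image of $c$ is the sum of the three classes $[A]\otimes1_{S_m}$. We show that
each of them vanishes in $H_2(K;\Q^S)$.

All orbits of $B$ on $X=A\backslash S_0$ are infinite. Indeed, a finite orbit would be a
single point. Then $B$ would act on an $A$-orbit by permutations commuting with $A$,
hence through an abelian group, hence trivially. So no nonzero finitely supported
function on $X$ is $B$-invariant. Since $B$ is finitely generated, dualizing gives
$H_0(B;\Q^X)=0$. Thus $[A]\otimes1_{S_0}$ already vanishes in $H_2(A\times B;\Q^X)$.

Let $s\in S_1$, and for $i\leq 3$ put $T_i=\langle x_{i4}(1),\dots,x_{i8}(1)\rangle\cong\Z^5$.
Suppose that $\prod_jx_{ij}(m_j)\in T_i$ fixes $s$ and that $m_j\neq0$ for some $j$. Its
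commutator with $x_{jk}(r)\in B$ is $x_{ik}(m_jr)$. As $\Q\subset R$, it follows that
$x_{ik}(R)$ fixes $s$ for all $k\geq4$ with $k\neq j$, and after one more commutator
also for $k=j$. This cannot happen for all $i\leq3$. Hence on each $U$-orbit in
$S_1'=US_1$ one of $T_1,T_2,T_3$ acts freely.

If $\Z^5$ acts freely on a set $X$, then $H_p(\Z^5;\Q^X)=H^{5-p}(\Z^5;\Q^X)=0$ for $p<5$.
The Hochschild--Serre spectral sequence therefore gives $H_p(U;\Q^{S_1'})=0$ for $p<5$,
and then $H_2(U\rtimes A;\Q^{S_1'})=0$. The class $[A]\otimes1_{S_1}$ comes from this
group. The points of $S_2$ are fixed by $B$ and $U$, hence not by $U^-$, and the same
argument applies with $U^-$ in place of $U$. This proves (b).

Now choose pairwise non-isomorphic cubic number fields, and in the $l$-th one a unit of
infinite order and norm $1$. Let $\theta_l\in SL_3(\Z)$ be its action on the ring of
integers. Every nonzero power of this unit generates the field. Lift $\theta_l$ to a
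product of elements $x_{ij}(\pm1)$ with $i,j\in\{4,5,6\}$. Together with $x_{47}(1)$,
$x_{57}(1)$ and $x_{67}(1)$ the lift generates a group
$\Lambda_l\cong\Z^3\rtimes_{\theta_l}\Z$. This is the fundamental group of a torus bundle
over the circle. It commutes with $A$, and $A\times\Lambda_l$ embeds in $GL_8(R)$.

An element of $(A\times\Lambda_l)\setminus A$ acts on the group
$\prod_{i=4}^7x_{i8}(R)\cong R^4$ by a nontrivial integral matrix. So its normal closure
contains an element $\prod_ix_{i8}(m_i)$ with integers $m_i$, not all zero. Taking
commutators with $x_{1i}(r)$, we see that it contains $x_{18}(R)$ and thus equals $K$.
This proves (c).

Finally let $\Lambda\subset A\times\Lambda_i$ map onto a subgroup
$\Lambda'\subset\Lambda_l$ of finite index. Then $[\Lambda',\Lambda']$ has rank $3$ and
is a quotient of $[\Lambda,\Lambda]\subset\Z^3$. So the two commutator subgroups are
isomorphic, compatibly with conjugation. Hence a nonzero power of $\theta_l$ is
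conjugate over $\Q$ to a power of $\theta_i$. This forces $i=l$ and proves (d).
\end{proof}

\section{Examples and applications}\label{examples}

In this section we prove Theorem \ref{main} and Corollary \ref{noninv}. Write
$n=2s+\delta$ with $\delta\in\{0,1\}$, and put
\[
 \Gamma=K^s\times\Z^\delta,\qquad
 c_\Gamma=c\times\dots\times c\times[T^\delta]\neq0\in H_n(\Gamma;\Q).
\]
We denote the $l$-th copy of $K$ by $K_l$ and the projection onto it by $p_l$. For
$J\subset\{1,\dots,s\}$ we write $K^J=\prod_{l\in J}K_l$.

We first sort the subgroups $H\subset\Gamma$ into finitely many types. Let $J$ be the set
of those $l$ with $K_l\not\subset H$, and let $H_J$ be the image of $H$ in $K^J$. Since
$K$ is perfect and $\Z^\delta$ is central, $H_J$ contains none of the factors of $K^J$.
For $l\in J$ put $\epsilon(l)=0$ if $p_l(H)\neq K$, and $\epsilon(l)=1$ otherwise. The
pair $\alpha=(J,\epsilon)$ is the \emph{type} of $H$. For each type which occurs and has
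$J\neq\emptyset$, let
\[
 L_\alpha=\prod_{H\text{ of type }\alpha}\Q^{K^J/H_J}.
\]
We regard this as a module over the quotient $K^J\times\Z^\delta$ of $\Gamma$, with
invariant vector $1$. Evaluation at a base coset shows that $\F(L_\alpha)$ contains all
subgroups of type $\alpha$.

The module $L_\alpha$ mixes the factors of $K^J$. Our next step is to replace it by a
product of complexes which involve one factor each. This is done over auxiliary groups
$G_l$.

Let $Z_l=B(A\times\Lambda_l)$ be the product of $T^2$ with the $4$-manifold from
Proposition \ref{K}(c), regarded as a subcomplex of $BK$. Let $Y_l$ be the union of $Z_l$
and the $3$-skeleton of $BK$. By the theorem of Kan and Thurston \cite{KT} there are a
group $G_l$ and a map $BG_l\to Y_l$ with acyclic homotopy fibre. Such maps, and their
products, induce isomorphisms in homology and cohomology with all local coefficients
coming from the target. We let $G_l$ act on $K$-modules through $G_l\to\pi_1(Y_l)=K$, and
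put $G_J=\prod_{l\in J}G_l$. Fix a cycle $c_l\in C_2(G_l;\Q)$ corresponding to
$T^2\subset Z_l$.

We define two bounded pointed complexes of $K$-modules.
\begin{itemize}
\item $N_l^0=\Q^S$, where $S$ is the disjoint union of the sets $K/H'$ over all proper
subgroups $H'\subset K$.
\item $N_l^1$ is the mapping cone of the following map $b_l:W_l\to\Q$. Induce the cellular
chain complex of $\widetilde Z_l$ from $A\times\Lambda_l$ to $K$ and lower its degrees by
$4$. This gives $W_l$, which is quasi-isomorphic to $V_l=\Q[K/(A\times\Lambda_l)]$ in
degree $-4$. The map $b_l$ is given by a cocycle representing the pullback
$u_l\in H^4(Z_l;\Q)$ of the orientation class of $\Lambda_l$.
\end{itemize}
In both cases $\iota(c_l)$ is a boundary. For $N_l^0$ this is Proposition \ref{K}(b),
because $H_2(Y_l;N_l^0)=H_2(K;N_l^0)$. For $N_l^1$ it holds because $[Z_l]$ defines a
class in $H_2(Y_l;W_l)$ which $b_l$ maps to $[Z_l]\cap u_l=\pm[T^2]$. We fix chains
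\[
 z_l^\epsilon\in C_3(G_l;N_l^\epsilon),\qquad\partial z_l^\epsilon=\iota(c_l),
 \qquad\epsilon=0,1 .
\]

\begin{lem}\label{factor}
Let $\alpha=(J,\epsilon)$ and $N_\alpha=\bigotimes_{l\in J}N_l^{\epsilon(l)}$. In the
derived category of $G_J$-modules, the map $\iota:\Q\to L_\alpha$ factors through
$\iota:\Q\to N_\alpha$.
\end{lem}

\begin{proof}
As $L_\alpha$ is a product of rings, it suffices to factor $\Q\to\Q^{K^J/H_J}$ through
$N_l^{\epsilon(l)}$, for each $H$ of type $\alpha$ and each $l\in J$. If $\epsilon(l)=0$,
we use the projection $K^J/H_J\to K/p_l(H)$.

Let $\epsilon(l)=1$. There is an $i\in J\setminus\{l\}$ for which the normal subgroup
$p_l(H_J\cap\ker p_i)$ of $K$ is proper. Otherwise the iterated commutator of the groups
$H_J\cap\ker p_i$ would lie in $K_l$ and would map onto the perfect group $K$, so that
$K_l\subset H_J$.

We must show that the composition $W_l\to\Q\to\Q^{K^J/H_J}$ vanishes. It is an element of
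\[
 H^4\bigl(G_J;\Hom(V_l,\Q^{K^J/H_J})\bigr)=H^4(\overline Y;\Q),
\]
where $\overline Y$ is the cover of $\prod_{m\in J}Y_m$ with fibre
$K/(A\times\Lambda_l)\times K^J/H_J$. A component of $\overline Y$ has fundamental group
$\Pi=H'\cap p_l^{-1}(A\times\Lambda_l)$ for some conjugate $H'$ of $H_J$. On this
component our element is the pullback of the orientation class of $\Lambda_l$ under
\[
 \chi:\Pi\to A\times\Lambda_l\to\Lambda_l .
\]
By Proposition \ref{K}(c) and the choice of $i$, the homomorphism $\chi$ is trivial on
$\Pi\cap\ker p_i$. So it factors through $p_i(\Pi)$, and the class is pulled back from
the cover $\widehat Y_i$ of $Y_i$ associated to $p_i(\Pi)$.

The space $\widehat Y_i$ arises from the preimage of $Z_i$ by attaching cells of
dimension at most $3$. Hence restriction to this preimage is injective on $H^4$. On each
of its components the class is induced by a homomorphism from a subgroup of
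$A\times\Lambda_i$ to $\Lambda_l$. By Proposition \ref{K}(d) it is pulled back from a
noncompact connected $4$-manifold, so it is zero.
\end{proof}

Now we can verify the hypothesis of Proposition \ref{realize}. Each factor of $\Gamma$
supplies one way of bounding $c_\Gamma$. As long as there are enough factors, we use
these. When they run out, the obstruction vanishes for degree reasons.

\begin{prop}\label{lift}
Let $(\alpha_t)_{t\in T}$ be a finite family of types with $J\neq\emptyset$, repetitions
being allowed. Then $c_\Gamma$ lifts to $\bigotimes_{t\in T}\Fib(C(L_{\alpha_t}))$.
\end{prop}

\begin{proof}
Write $\alpha_t=(J_t,\epsilon_t)$. It suffices to find a lift in the homology of
$G=G_1\times\dots\times G_s\times\Z^\delta$, since it can then be pushed forward to
$\Gamma$. We compute this homology with the tensor product of the bar resolutions of the
factors.

In $C(L_{\alpha_t})$ we replace the term $L_{\alpha_t}$ by an injective resolution over
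$G_{J_t}$, placed in degrees $\leq0$. This gives a quasi-isomorphic pointed complex $C_t$
of $(G_{J_t}\times\Z^\delta)$-modules. The morphism of Lemma \ref{factor} is represented
by a chain map to the injective resolution. It preserves $\iota$ strictly, as the
resolution vanishes in degree $1$. So we have pointed chain maps $N_{\alpha_t}\to C_t$.

For $F\subset T$ put
\[
 J(F)=\bigcup_{t\in F}J_t,\qquad C_F=\bigotimes_{t\in F}C_t .
\]
The homology of $C_F$ is concentrated in degree $3|F|$. With suitable sign conventions, a
lift to $\bigotimes_t\Fib(C_t)$ is a family of chains $\zeta_F\in C_{n+|F|}(G;C_F)$ with
\begin{equation}\label{cube}
 \zeta_\emptyset=c_1\times\dots\times c_s\times[T^\delta],\qquad
 \partial\zeta_F=\sum_{t\in F}\pm\,\iota_t\,\zeta_{F\setminus t}.
\end{equation}
Here $\iota_t$ inserts the base point of $C_t$, and the signs alternate with respect to
an ordering of $T$.

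Call $F$ \emph{heavy} if $|F|>|J(F)|$. By induction on $|F|$ we will construct complexes
$R_F$, increasing with $F$, and elements $\xi_F\in R_F$ of degree $|F|$ such that
$\xi_\emptyset=1$ and
\[
 \partial\xi_F=\eta_F:=\sum_{t\in F}\pm\,\xi_{F\setminus t}.
\]
We will also construct chain maps $\rho_F:R_F\to C_{n+*}(G;C_F)$, compatible with the
$\iota_t$, with $\rho_\emptyset(1)=\zeta_\emptyset$. Then $\zeta_F=\rho_F(\xi_F)$ solves
\eqref{cube}.

A basis of $R_F$ consists of the symbols $e_E\cdot\sigma$ of the following kind.
\begin{itemize}
\item $E\subset F$ is empty or heavy. The symbol $e_E$ has degree $|E|$, and
$e_\emptyset=1$.
\item $\sigma$ is an exterior product of symbols $(l,t)$ of degree $1$, with $t\in F$,
$l\in J_t\setminus J(E)$, and with pairwise different $l$.
\end{itemize}
The differential is given by $\partial(l,t)=1$, $\partial e_E=\eta_E$ and the Leibniz
rule. This makes sense because the symbols occurring in $\eta_E$ only involve indices
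$l\in J(E)$.

To each $e_E$ belongs a chain
\[
 y_E\in C_{2|J(E)|+\delta+|E|}(G_{J(E)}\times\Z^\delta;C_E).
\]
We take $y_\emptyset=[T^\delta]$, and the others are chosen below. To define
$\rho_F(e_E\cdot\sigma)$, form the cross product of $y_E$, of the chains
$z_l^{\epsilon_t(l)}$ for $(l,t)$ in $\sigma$, and of the cycles $c_l$ for the remaining
$l\notin J(E)$. These chains live on different factors of $G$. No $t$ occurring in
$\sigma$ belongs to $E$. So we can map the coefficients to $C_F$ as follows: for each
$t\in F\setminus E$, insert base points in the unused factors of $N_{\alpha_t}$ and apply
$N_{\alpha_t}\to C_t$. The result is a chain map, provided that for every heavy $E$
\begin{equation}\label{heavy}
 \rho_E(\eta_E)=\partial y_E\times\prod_{l\notin J(E)}c_l .
\end{equation}

Suppose that everything has been constructed for the proper subsets of
$F\neq\emptyset$. Then $\eta_F$ is a cycle of degree $|F|-1$.

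If $F$ is heavy, we need to choose $y_F$. By construction $\rho_F(\eta_F)$ is the product
of the $c_l$, $l\notin J(F)$, with a cycle in $C_*(G_{J(F)}\times\Z^\delta;C_F)$ of degree
\[
 2|J(F)|+\delta+|F|-1<3|F| .
\]
The homology of this complex vanishes below degree $3|F|$. So we can choose $y_F$
satisfying \eqref{heavy}, and we put $\xi_F=e_F$.

If $F$ is not heavy, filter $R_F$ by $|E|$. In the associated graded complex, the summand
belonging to $E$ is the $|E|$-fold shift of
\[
 \bigotimes_{l\in J(F)\setminus J(E)}
 \Bigl(\bigoplus_{t\in F,\ l\in J_t}\Q\longrightarrow\Q\Bigr).
\]
Each of these two-term complexes has homology only in degree $1$. Hence the summand has
homology only in degree
\[
 |E|+|J(F)|-|J(E)|\ \geq\ |J(F)|\ \geq\ |F| .
\]
It follows that $H_{|F|-1}(R_F)=0$, and we choose $\xi_F$ with $\partial\xi_F=\eta_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{lift} to the family containing each type with $J\neq\emptyset$
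exactly $n$ times. Proposition \ref{realize} yields a closed manifold $M$ with
fundamental group $\Gamma$ which represents $mc_\Gamma$ for some $m\geq1$. So $M$ is
essential, and it is $2$-thin along the subgroups of each of these types.

The subgroups with $J=\emptyset$ contain $K^s$. Along them $M$ is $2$-thin as well: lift
the map $M\to T^\delta$ to the universal covers, take $D=C_*(\R^\delta;\Q)$, and let
$\lambda$ be the augmentation.

There are only finitely many types. So Proposition \ref{obstruction} provides a single
$\varepsilon>0$ such that every almost proper map from a connected cover of $M$ to $S^n$
with $(n-2)$-dilation at most $\varepsilon$ has degree zero. Thus $M$ is not
$(n-2)$-enlargeable, and hence not $k$-enlargeable for any $k\leq n-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noninv}]
Let $M$ and $m$ be as above. The class $c_\Gamma$ is carried by the subgroup
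$A^s\times\Z^\delta\cong\Z^n$. Attach simplices of dimension at most $2$ to $T^n$ to get
a finite complex $Y$ for which $\pi_1(T^n)\to\pi_1(Y)$ is the inclusion of this subgroup
in $\Gamma$. By surgery, $m[T^n]$ is represented by a simplicial map $M'\to Y$ inducing
an isomorphism on $\pi_1$.

The preimage of $T^n$ in $\widetilde Y$ is a disjoint union of copies of $\R^n$. On one
of them choose an almost proper $\varepsilon$-contracting map to $S^n$ of degree one, and
map the others to its value at infinity. As $S^n$ is $2$-connected, this extends to an
almost proper map $\widetilde Y\to S^n$ which is smooth on each simplex. Its $3$-dilation
vanishes on the attached simplices. So its composition with $\widetilde M'\to\widetilde Y$
has degree $m$ and $3$-dilation $O(\varepsilon^3)$ on each simplex.

Finally, a smooth partition of unity subordinate to the open stars of $M'$ defines a
self-map of $M'$, homotopic to the identity, which is locally a smooth map into a single
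simplex. Precomposing with its lift makes our maps smooth and changes the bound by a
fixed factor.
\end{proof}

\section{Essentialness implies higher enlargeability}\label{positive}

It remains to prove Theorem \ref{sharp}. The maps we construct have rank at most $n-2$
away from a thickened planar grid, so that estimates are needed only near this grid.

Let $\mathcal H\subset\R^2\times0\subset\R^n$ be the hexagonal lattice graph. Fix a
periodic handlebody neighbourhood of $\mathcal H$, consisting of a ball for each vertex
and a tube $[0,1]\times D^{n-1}$ for each edge. For a subgraph $X$ let $U(X)$ be the
union of the corresponding handles.

\begin{lem}\label{grid}
Let $M$ be a closed Riemannian manifold of dimension $n\geq4$ whose fundamental group is
not virtually free. Then there is a constant $C_0$ such that for every finite connected
subgraph $X\subset\mathcal H$ there is an orientation preserving embedding
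$\Phi:\R^n\to\widetilde M$ with $\|D\Phi^{-1}\|\leq C_0$ on $\Phi(U(X))$.
\end{lem}

\begin{proof}
Embed a wedge of circles in $M$ which represents generators of $\pi_1(M)$. Its preimage
in $\widetilde M$ is a Cayley graph. The preimage of a regular neighbourhood is a
handlebody consisting of the translates of one $0$-handle $B$ and of finitely many
$1$-handles.

By a theorem of Kuske and Lohrey \cite{KL}, the Cayley graph of a finitely generated
group which is not virtually free has infinite tree-width. Equivalently, its finite
subgraphs have unbounded tree-width. By the grid theorem of Robertson and Seymour
\cite{RS}, it then contains every finite planar graph as a minor. Since $X$ is planar
with vertex degrees at most $3$, the Cayley graph contains a subdivision of $X$.

We thicken this subdivision using finitely many pieces, chosen independently of $X$. For
each assignment of at most three attaching discs of a model ball to distinct attaching
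discs of $B$, fix an orientation preserving diffeomorphism from the model ball to $B$
which realizes it. For each pair of attaching discs of $B$, fix a tube in $B$ joining
them. By the disc theorem we can arrange that the collared parametrizations of all
attaching discs match up to orthogonal maps of $D^{n-1}$.

At the vertices of $X$ we use translates of the chosen diffeomorphisms. Along a
subdivided edge we concatenate $1$-handles and chosen tubes to an embedding of
$[0,\ell]\times D^{n-1}$, $\ell\geq1$, which fits the ball at its initial end. The
mismatch at the other end lies in $SO(n-1)$. We remove it by twisting along a path in
$SO(n-1)$ of uniformly bounded length, which may be taken in either of the two homotopy
classes. After reparametrizing by $[0,1]$ we obtain an orientation preserving embedding
$\Phi_0:U(X)\to\widetilde M$. Its inverse has derivative bounded independently of $X$ and
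of these homotopy classes.

Now let $\Phi:\R^n\to\widetilde M$ be any orientation preserving embedding. After an
ambient isotopy it agrees with $\Phi_0$ on the balls. The complement of the images of
the balls is simply connected and has dimension at least $4$. So the two systems of
cores of the tubes are isotopic relative to their ends, and we may assume that they
agree. Their framings differ by an element of $\pi_1(SO(n-1))=\Z/2$ on each edge, which
we make trivial by our choice of twists. By the uniqueness of tubular neighbourhoods and
the isotopy extension theorem, we can then arrange that $\Phi|_{U(X)}=\Phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Assume (i). Choose $r>0$ so small that, for every subgraph $X$, the handlebody $U(X)$
contains all points $(x,y)\in\R^2\times\R^{n-2}$ with $d(x,X)\leq r$ and $|y|\leq r$. Let
$g:\R^2\to\R^2$ be a smooth map which commutes with the translations of $\mathcal H$ and
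is locally constant outside the $r/2$-neighbourhood of $\mathcal H$. Let
$\kappa:\R^n\to S^n$ be a smooth map of degree one which is constant outside the unit
ball. For $m\geq1$ put
\[
 \Psi_m(x,y)=\kappa\bigl(g(x)/m,\ y/r\bigr).
\]
As $g$ is at bounded distance from the identity, $\Psi_m$ is almost proper of degree one.
The derivative of $(x,y)\mapsto(g(x)/m,y/r)$ has two singular values of size $O(1/m)$,
so $\dil_{n-1}(\Psi_m)=O(1/m)$.

For a sufficiently large finite connected subgraph $X$, the derivative of $\Psi_m$ has
rank at most $n-2$ outside $U(X)$. Take $\Phi$ from Lemma \ref{grid} and extend
$\Psi_m\circ\Phi^{-1}$ by a constant to a map $f_m:\widetilde M\to S^n$. It is smooth,
almost proper and of degree one. Its $(n-1)$-dilation is at most
$C_0^{n-1}\dil_{n-1}(\Psi_m)$ on $\Phi(U(X))$ and zero elsewhere. This proves (ii), which
clearly implies (iii).

Finally suppose that $\Gamma=\pi_1(M)$ is virtually free. Then $\Gamma$ acts on a tree
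with finite stabilizers and without inversions \cite{KPS}. The rational chain complex of
the tree consists of projective $\Q[\Gamma]$-modules in degrees $0$ and $1$. We make it
free by adding projective summands with zero differential. An equivariant cellular map
from $\widetilde M$ to the tree, together with the augmentation, shows that $M$ is
$1$-thin along the set of all subgroups. By Proposition \ref{obstruction}, $M$ is not
$(n-1)$-enlargeable.
\end{proof}

\end{document}
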